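# A Minkowski Theorem for Sub-Planck Sensitivity

Claude

*Autonomous unpublished manuscript*

Cat and compass states become orthogonal to themselves under displacements smaller than their uncertainties. We show that parity alone forces this effect. For every odd state, every origin-symmetric convex set of displacements of area 4h contains one that makes the state orthogonal to itself. The constant 4 cannot be lowered. A second result treats both parities and gives the sharp asymptotic scale for states with many photons.

Position and momentum obey Δx Δp ≥ ħ/2. This relation limits the spread of a state, but a shift smaller than the spread may still be perfectly detectable. Under a shift u in position and v in momentum, the overlap of a normalized state with its displaced copy is

$$\chi(u,v)=\int \overline{\psi(y+u)}\,\psi(y)\,e^{iv(y+u/2)/\hbar}\,dy .$$

The two states can be distinguished without error exactly when χ = 0. For a Gaussian state this never happens. If ψ is even or odd, then χ is real and is proportional to the Wigner function:

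$$W(x,p)=\pm\frac{1}{\pi\hbar}\,\chi(2x,2p).$$

Mohiuddin, Jha and Panigrahi [1], following Zurek [2] and the experiment [3], exhibited a zero of χ below the momentum spread for a superposition of two Gaussians. Later work treats larger superpositions [4,5] and semiclassical states [6].

The general results do not say how close a zero must be. Jaming [7] gave a region free of zeros in terms of Δx and Δp. Hudson's theorem [8] implies that every non-Gaussian state of definite parity has a zero, without locating it, and bounded nodal sets are studied in [9]. The bounds of [10–12] concern the opposite question of how large a region the overlap can vanish on. We know of no earlier bound on the first zero that holds for all odd states. We prove the following, where h = 2πħ.

**Theorem A.** *Let ψ be any odd state. Let K = −K be a compact convex set in the (u,v) plane, of area at least 4h. Then χ changes sign, and hence vanishes, in the interior of K. Conversely, for every centred parallelogram of area less than 4h, there is an odd state with χ > 0 throughout it.*

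The hypothesis and the constant are those of Minkowski's theorem on lattice points. No condition on the energy or the shape of ψ is needed.

From now on put ħ = 1 and α = (u+iv)/√2, so that an area h becomes an area π in the α plane. Then χ(α) = ⟨ψ|D(α)ψ⟩, where

$$D(\alpha)=e^{\alpha a^\dagger-\bar\alpha a},\qquad D(\alpha)D(\beta)=e^{i\,\mathrm{Im}(\alpha\bar\beta)}D(\alpha+\beta). \tag{1}$$

Let p_k = |⟨k|ψ⟩|² be the photon number distribution. Let t_m be the smallest zero of the Laguerre polynomial L_m. The number state |m⟩ first becomes orthogonal to itself at |α| = √t_m.

**Theorem B.** *Let ψ be even or odd, and let m ≥ 1. Then*

$$\min_{|\alpha|\le 2\sqrt{t_m}}\chi(\alpha)\le p_0+\dots+p_{m-1}.$$

*If the right side is zero, χ vanishes at a point with |α| < 2√t_m. For either parity, the factor 2 in this last statement cannot be replaced by a smaller constant for all large m.*

Theorem B is a quantum version of Logan's extremal problem, and its proof adapts Yudin's classical test function; see [13]. Theorem A rests on an operator identity for convex curves. We build up the proofs through seven problems, writing z∧w = Im(z̄w).

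**Q1)** Let C = −C be a convex body of area π, with smooth boundary of positive curvature, and put K = 2C. Parametrize the boundary counterclockwise by arc length as γ(s), of period 2L, so that γ(s+L) = −γ(s). Define

$$\theta(s)=\int_0^s\gamma\wedge\gamma',\qquad g(\xi)=\text{area}\big(C\cap(C+\xi)\big).$$

Show that (t,s) ↦ ξ = γ(s) − γ(t) maps the region t < s < t+L, with t taken modulo 2L, bijectively onto int K ∖ {0}. Show that its Jacobian has modulus γ′(t)∧γ′(s), and that

$$g(\xi)=\pi-\big[\theta(s)-\theta(t)+\gamma(t)\wedge\gamma(s)\big]. \tag{2}$$

**Proof:** The condition t < s < t+L says that the origin lies strictly to the left of the chord from γ(t) to γ(s). Rotate the plane so that ξ is real and positive. The chord then lies at a height −y₀ < 0.

Let λ(y) be the length of the horizontal chord of C at height y. By symmetry and strict convexity, λ is even and decreases strictly in |y| to zero. Also λ(0) is the radius of K in this direction. Hence every 0 < ξ < λ(0) arises from exactly one y₀, which proves bijectivity. The tangent turns through an angle in (0,π) between t and s, so γ′(t)∧γ′(s) is positive. It is the modulus of the Jacobian.

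Let σ be the area of the part of C below the chord. Slicing horizontally gives

$$g(\xi)=\int(\lambda(y)-\xi)_+\,dy=\pi-2\sigma-2y_0\xi .$$

The sector from γ(t) to γ(s) consists of this cap and a triangle of area y₀ξ/2. Thus θ(s) − θ(t) = 2σ + y₀ξ and γ(t)∧γ(s) = y₀ξ. Substitution gives (2). ∎

**Q2)** Put V(s) = e^{iθ(s)}D(γ(s)), and define the bounded operators

$$S=\int_0^{2L}\gamma'(s)V(s)\,ds,\qquad T=\int_0^{2L}\overline{\gamma'(s)}\,V(s)\,ds .$$

Show that T commutes with the parity operator Π, and that

$$T^\dagger T-S^\dagger S=4\int_K \sin g(\xi)\,D(\xi)\,d^2\xi . \tag{3}$$

**Proof:** Since C has area π, we have θ(s+L) = θ(s) + π. Therefore V(s+L) = −ΠV(s)Π, and V has period 2L. Since γ′(s+L) = −γ′(s), shifting the integration variable by L gives T = ΠTΠ.

From the definitions,

$$T^\dagger T-S^\dagger S=-2i\iint \big(\gamma'(t)\wedge\gamma'(s)\big)\,V(t)^\dagger V(s)\,dt\,ds .$$

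For t < s < t+L, equations (1) and (2) give

$$V(t)^\dagger V(s)=e^{i[\theta(s)-\theta(t)+\gamma(t)\wedge\gamma(s)]}D(\xi)=-e^{-ig(\xi)}D(\xi).$$

By Q1, this half of the domain of integration contributes 2i∫_K e^{−ig}D d²ξ.

The other half is obtained by exchanging s and t, so it contributes the adjoint. As g is even and D(ξ)† = D(−ξ), the adjoint equals −2i∫_K e^{ig}D d²ξ. The two contributions add up to (3). ∎

Phases given by the areas cut off by chords are familiar from semiclassical theory [6,14]. Here they enter an exact identity.

**Q3)** Show that every state ψ satisfies

$$4\int_K \sin g(\xi)\,\chi(\xi)\,d^2\xi=|\langle0|T\psi\rangle|^2-\sum_{n\ge2}\frac{|\langle n|T\psi\rangle|^2}{n-1}. \tag{4}$$

**Proof:** By (1), D(γ+ε) = e^{−iγ∧ε}D(ε)D(γ). On differentiating V, this phase cancels the derivative of e^{iθ}, leaving

$$V'=(\gamma' a^\dagger-\overline{\gamma'}\,a)\,V .$$

We use this only in the matrix elements ⟨k|V(s)ψ⟩. These are smooth for every ψ, because the derivative can be taken on V(s)†|k⟩.

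Write S_k = ⟨k|Sψ⟩ and T_k = ⟨k|Tψ⟩. Since V is periodic, integrating over one period gives

$$\sqrt{k}\,S_{k-1}=\sqrt{k+1}\,T_{k+1}\qquad(k\ge0),$$

where the left side is zero for k = 0. Hence T₁ = 0, and |S_{n−2}|² = n|T_n|²/(n−1) for n ≥ 2. It follows that

$$\|T\psi\|^2-\|S\psi\|^2=|T_0|^2-\sum_{n\ge2}\frac{|T_n|^2}{n-1}.$$

Together with (3), this proves (4). ∎

**Q4)** Deduce the first half of Theorem A, and compare the displacement with Δx and Δp.

**Solution:** Shrink K until its area in the α plane is 4π, and put C = K/2. Suppose first that C is smooth and positively curved. If ψ is odd, so is Tψ by Q2. Thus ⟨0|Tψ⟩ = 0, and (4) gives

$$\int_K \sin g(\xi)\,\chi(\xi)\,d^2\xi\le0 . \tag{5}$$

A general C is a Hausdorff limit of smooth, positively curved, symmetric bodies of area π. Their functions g converge pointwise and have uniformly bounded supports. By dominated convergence, (5) holds for every C.

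On int K ∖ {0} we have 0 < g < π, so sin g > 0. The function χ is real and continuous, with χ(0) = 1. By (5) it must be negative at some interior point of K. It therefore vanishes on the segment joining that point to the origin. ∎

Restore ħ, and take for K a rectangle of area 4h with sides proportional to Δx and Δp. Every odd state with finite variances is then orthogonal to a displaced copy with

$$\frac{|u|}{\Delta x}<\sqrt{\frac{h}{\Delta x\,\Delta p}},\qquad \frac{|v|}{\Delta p}<\sqrt{\frac{h}{\Delta x\,\Delta p}} .$$

So **every odd state with Δx Δp ≥ h perfectly detects some displacement that is below its uncertainty in both variables.**

In terms of W, the negative region around the origin never contains a symmetric convex set of area h. Since (5) is linear in the density operator, this also holds for mixtures of odd states. For smooth, positively curved K, the sign change also occurs for every even state orthogonal to the single vector T†|0⟩.

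**Q5)** Prove the second half of Theorem A.

**Hint:** Start from a comb, as in the grid states of [15], and perturb it to remove the zeros of its overlap.

**Solution:** Linear canonical transformations preserve area and parity. So it suffices to treat the square Q = [−r,r]² with 0 < r < 1, in units where h = 1. Put

$$A(f_1,f_2)(u,v)=\int\overline{f_1(y+u)}\,f_2(y)\,e^{2\pi iv(y+u/2)}\,dy .$$

This vanishes on Q if the two supports are more than r apart. Also, A(f₂,f₁)(u,v) is the complex conjugate of A(f₁,f₂)(−u,−v).

If f has compact support in (r/2,∞), the odd function ψ(x) = f(x) − f(−x) satisfies A(ψ,ψ) = 2 Re A(f,f) on Q. We construct such an f with Re A(f,f) > 0 on Q in three steps.

*Step 1.* We find finitely many points x_j > r/2, more than r apart, and weights w_j > 0 such that

$$P(v)=\sum_j w_j\cos 2\pi vx_j>0\qquad(|v|\le r). \tag{6}$$

Let F(x) = (sin πx/πx)² and E(x) = F((1−r)x) + F((1−r)x/√2). Then E > 0 everywhere. Its Fourier transform Ê is nonnegative and vanishes for |v| ≥ 1−r. With n_j = j + ½, Poisson summation gives

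$$\sum_{j\ge0}E(n_j)\cos2\pi vn_j=\tfrac12\hat E(v)\ge0\qquad(|v|\le r).$$

For |v| < 1, the Fourier series of the triangular and square waves give

$$\sum_{j\ge0}\left[\frac{2\cos2\pi vn_j}{\pi^2n_j^2}+\frac{4v\sin2\pi vn_j}{\pi n_j}\right]=(1-2|v|)+2|v|=1 .$$

The convergence is uniform on [−r,r], by Abel summation and the boundedness of v/sin πv there. Choose J so that the partial sum R(v) over j ≤ J is at least ½ on [−r,r]. For j ≤ J set

$$w_j=E(n_j)+\frac{2\epsilon}{\pi^2n_j^2},\qquad x_j=n_j-\frac{2\epsilon}{\pi^2n_jE(n_j)},$$

and for j > J set w_j = E(n_j) and x_j = n_j. Then

$$\sum_j w_j\cos2\pi vx_j=\tfrac12\hat E(v)+\epsilon R(v)+O(\epsilon^2)$$

uniformly on [−r,r]. For small ε > 0 this is positive, and the spacing conditions hold. The weights are summable, so a long enough finite part of the series satisfies (6).

*Step 2.* Let β be an even continuous function, positive on (−η,η) and zero elsewhere. Put

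$$f_0(x)=\sum_j\sqrt{w_j}\,\beta(x-x_j).$$

Take η < 1/4 so small that these teeth lie in (r/2,∞) and are more than r apart. On Q,

$$\mathrm{Re}\,A(f_0,f_0)=P(v)\int\beta(z+u/2)\,\beta(z-u/2)\cos(2\pi vz)\,dz .$$

The cosine is positive on the support of the integrand. So this expression is nonnegative on Q, and strictly positive where |u| ≤ η.

*Step 3.* Choose I = [b,b+η] at a distance greater than 2r to the right of the support of f₀. Let φ(x) = e^{−πx²} on [b−r, b+η+r], and let φ = 0 elsewhere. For continuous τ supported in I, we have on Q

$$A(\varphi,\tau)=\int_I\tau(y)G_y\,dy,\qquad G_y(u,v)=e^{-\pi(y+u)^2+2\pi iv(y+u/2)} .$$

A complex measure on Q that annihilates all these functions annihilates G_y for y ∈ I. By analyticity in y, it annihilates every G_y. Hence it also annihilates

$$\int_{\mathbb R}e^{-\pi y^2}G_y\,dy=2^{-1/2}e^{-\pi(u^2+v^2)/2}.$$

By the Hahn–Banach theorem, this positive function is a uniform limit on Q of functions A(φ,τ). We may therefore fix τ with Re A(φ,τ) > 0 on Q.

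Put f₁ = f₀ + ε₁τ. On Q we have A(f₁,f₁) = A(f₀,f₀) + ε₁²A(τ,τ), and the last term vanishes for |u| ≥ η. By Step 2, Re A(f₁,f₁) ≥ 0 on Q for small ε₁ > 0.

Finally put f = f₁ + ε₂φ. Since φ is more than r away from f₀, on Q we get

$$\mathrm{Re}\,A(f,f)\ge\epsilon_1\epsilon_2\,\mathrm{Re}\big[A(\varphi,\tau)(u,v)+A(\varphi,\tau)(-u,-v)\big]-\epsilon_2^2\|\varphi\|^2 .$$

This is strictly positive on Q for small ε₂ > 0. ∎

Positivity on Q survives small changes of ψ in norm. The example can thus be taken to be a finite superposition of odd number states.

**Q6)** Prove the bounds in Theorem B.

**Proof:** Return to ħ = 1 and put ℓ_k(t) = e^{−t/2}L_k(t). Then ⟨k|D(α)|k⟩ = ℓ_k(|α|²), so |ℓ_k| ≤ 1. The Laguerre equation reads

$$(t\ell_k')'+(k+\tfrac12-t/4)\,\ell_k=0 .$$

Green's identity gives, for k ≠ m,

$$\int_0^{t_m}\ell_m\ell_k\,dt=\frac{c\,\ell_k(t_m)}{m-k},\qquad c=-t_m\ell_m'(t_m)>0 .$$

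Let U be the integral of ℓ_m(|β|²)D(β) over the disc |β|² < t_m. Let M be the average of D(ζ) over the circle |ζ|² = t_m. Both operators are rotation invariant, so they are diagonal in the number basis. The entries of UM are

$$\kappa_k=\frac{\pi c\,\ell_k(t_m)^2}{m-k}\quad(k\ne m),\qquad \kappa_m=0 .$$

Now compute Re⟨ψ|UMψ⟩ using (1) and the reality of χ. The result is

$$\sum_kp_k\kappa_k=\int\chi\,d\nu, \tag{7}$$

where ν is the image, under (β,ζ) ↦ β+ζ, of the weight ℓ_m(|β|²) cos Im(βζ̄).

This weight is positive. Indeed, ℓ_m > 0 before its first zero, and

$$|\mathrm{Im}(\beta\bar\zeta)|\le t_m\le t_1=1<\pi/2 .$$

So ν is a positive measure on the disc |α| < 2√t_m, and it gives positive mass to every neighbourhood of the origin.

Applying (7) to |k⟩ shows that κ_k is at most the total mass of ν. Moreover, κ_k ≤ 0 for k ≥ m. The ν-average of χ is therefore at most p₀ + … + p_{m−1}.

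If the left side of (7) is nonpositive, then χ changes sign in the open disc, because χ(0) = 1. This applies in particular when p₀ = … = p_{m−1} = 0. ∎

Szegő's bound [16, (6.31.12)] is t_m ≤ 3/(2m+1). For a state of definite parity with at least m photons, the zero thus has u² + v² < 24/(2m+1), while Δx² + Δp² ≥ 2m+1. For m ≥ 3 the displacement is shorter than the larger of Δx and Δp.

**Q7)** Show that the factor 2 in Theorem B is asymptotically sharp.

**Solution:** Let j₀ be the first positive zero of the Bessel function J₀. We use the planar case of the solution of Logan's problem [13, Theorem 1.1], which is the following. Suppose a nonzero continuous positive definite function on ℝ² has its spectrum in the disc of radius ρ about the origin and is nonpositive outside the unit disc. Then ρ ≥ 2j₀.

Fix 0 < ρ < 2j₀. We claim that some finite convex combination Σ w_i J₀(s_i y), with distinct s_i ≥ 1, is strictly positive on [0,ρ].

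If not, separate these combinations from the open cone of positive functions in C[0,ρ]. This gives a probability measure μ on [0,ρ] with ∫J₀(sy) dμ(y) ≤ 0 for all s ≥ 1. The function z ↦ ∫J₀(|z|y) dμ(y) on ℝ² then contradicts the cited theorem.

Choose integers k_i ≥ m of the desired parity with k_i/m → s_i², and put

$$\psi_m=\sum_i\sqrt{w_i}\,|k_i\rangle .$$

Let |α| = y/(2√m) with 0 ≤ y ≤ ρ. The Mehler–Heine formula [16, Theorem 8.1.3] gives ℓ_{k_i}(|α|²) → J₀(s_i y) uniformly. It also gives t_m ∼ j₀²/(4m).

For d = k − l > 0, the inequality $e^{-t/2}|L_l^{(d)}(t)|\le\binom{k}{d}$ [17, 22.14.13] yields

$$|\langle k|D(\alpha)|l\rangle|=\sqrt{\frac{l!}{k!}}\,|\alpha|^d e^{-|\alpha|^2/2}\,\big|L_l^{(d)}(|\alpha|^2)\big|\le\frac{(\sqrt k\,|\alpha|)^d}{d!}.$$

For the cross terms of ψ_m, the quantity √k|α| stays bounded while d → ∞. They therefore tend to zero uniformly.

Hence, for large m, χ > 0 on the whole disc |α| ≤ ρ/(2√m). The ratio of this radius to √t_m tends to ρ/j₀, which can be taken arbitrarily close to 2. ∎

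Theorem A is sharp for parallelograms, but we have not found the best constant for each individual shape. For discs, Q4 and Q5 place the critical area between πh and 4h. The uncertainty relation holds throughout. For odd states, a large product Δx Δp is what guarantees that some displacement far below the uncertainties can be detected without error.
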